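\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[text={500pt,620pt},centering]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NB}{\mathbb{N}^{\mathrm{B}}}
\newcommand{\Na}[1]{\mathbb{N}^{(#1)}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bK}{\mathbf{K}}
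\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\ghp}{d_{\mathrm{GHP}}}

\title{Exact coupling at the root of stable and Lévy trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lévy trees, Kesten tree, coupling, total variation, additive functionals}
\subjclass[2020]{60J80, 60G55, 60G52}

\begin{document}

\begin{abstract}
We construct the normalized stable tree as an explicit function of the Kesten tree. The two trees are identical up to the point of the spine where the mass of the Kesten tree exceeds $1$, and no coupling can agree further. This gives the exact total variation distance between them near the root. We show that Nassif's zooming theorem holds for all nonnegative measurable functionals, with no upper bound on the size of the window, and we obtain an almost sure equivalent and a sharp integral test for additive functionals of the mass and height. We also treat general Lévy trees with a given mass. For these, zooming in at the root has a nondegenerate limit if and only if the branching mechanism is regularly varying at infinity with index in $(1,2]$, and the limit is then a stable Kesten tree.
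\end{abstract}

\maketitle

\section{Introduction}

Lévy trees are the random compact real trees which describe the genealogy of continuous-state branching processes. They go back to Le Gall and Le Jan \cite{LGLJ}, and their theory is developed by Duquesne and Le Gall \cite{DLG02,DLG05}. The branching mechanism $\psi(\lambda)=\lambda^\gamma$, $\gamma\in(1,2]$, gives the stable tree, which for $\gamma=2$ is the Brownian tree of Aldous \cite{Aldous}. Each Lévy tree has an infinite companion, the Kesten tree, made of a half-line (the spine) carrying a Poissonian family of compact subtrees, see \cite{Aldous,Duq09}.

This paper compares a Lévy tree of given mass with the Kesten tree near the root. Nassif \cite{Nassif} proved that the stable tree of mass $1$, blown up at its root, converges in distribution to the Kesten tree. Small time limits of the associated fragmentation were obtained earlier by Miermont \cite{Miermont} and Haas \cite{Haas}. In the Brownian case small balls of the two trees can be coupled with high probability, see Curien and Le Gall \cite{CLG}. For discrete trees, approximation in total variation is due to Kersting \cite[Theorem 5]{Kersting}, and a related quantitative bound is in \cite[Appendix A.5]{BDFY}. The closest recent work is that of Abraham and Delmas \cite{AD26}, who couple the Kesten tree with Lévy trees conditioned on their height or on their largest node. For the conditioning on the mass, they represent the tree by means of a conditioned subordinator, and they point out that the resulting tree is not a functional of the Kesten tree. We give an optimal coupling for this conditioning, and we determine the branching mechanisms for which zooming in has a limit.

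We begin with some notation; details are in Sections \ref{sec:trees} and \ref{sec:levy}. Let $\T$ be the space of compact rooted weighted real trees $(T,\emptyset,d,\mu)$. We write $H(x)=d(\emptyset,x)$, and we denote by $\sigma(T)$ and $\h(T)$ the total mass and the height of $T$. Set
\[
\rho=1-1/\gamma\in(0,1/2],\qquad R_\gamma(T,p)=(T,\emptyset,p\,d,p^{1/\rho}\mu)\quad (p>0).
\]
Under $\Na{a}$, let $\cT$ be the tree conditioned to have mass $a$ and let $U$ be a leaf with law $\mu/a$. Let $\cT_i$ be the subtrees attached to the branch $\llbracket\emptyset,U\rrbracket$, at heights $h_i$, and let $\sigma_i=\sigma(\cT_i)$. The pair $(\cT,U)$ and the Kesten tree are encoded respectively by $H(U)$ together with
\[
\cM=\sum_i\delta_{(h_i,\cT_i)},\qquad\text{and by}\qquad \cK=\sum_{s}\delta_{(s,\sT_s)}.
\]
Here $\cK$ is a Poisson point measure on $(0,\infty)\times\T$ with intensity $\dd s\,\NB[\dd T]$, where $\NB$ is defined in \eqref{eq:NB}. We write $\cM_h$ and $\cK_h$ for the restrictions to $(0,h]\times\T$, and we set
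\[
S_t=\sum_{s\leqslant t}\sigma(\sT_s),\qquad \tau_a=\inf\{t\colon S_t>a\}.
\]
In the stable case, $S$ is a subordinator with Laplace exponent $\gamma\lambda^\rho$. Finally, $\tv(X,X')=\sup_B|\PP(X\in B)-\PP(X'\in B)|$ is the total variation distance between the laws of $X$ and $X'$.

Our construction of the stable tree is the following. Climb the spine of the Kesten tree with a budget, initially equal to $1$, and pay the mass of every subtree on the way. A subtree whose mass $y$ exceeds the current budget $r$ is first \emph{shrunk}, by means of $R_\gamma$, to the mass $y'$ which is the unique solution in $(0,r)$ of
\begin{equation}\label{eq:shrink}
r^\rho-(r-y')^\rho=(ry'/y)^\rho .
\end{equation}
(For $\gamma=2$ this gives $y'=4r^2y/(r+y)^2$.) Formally, let $t_0=0$, $z_0=1$ and, for $n\geqslant 0$,
\[
t_{n+1}=\inf\{t>t_n\colon S_t-S_{t_n}>z_n\},\qquad r_{n+1}=z_n-(S_{t_{n+1}-}-S_{t_n}).
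\]
Let $\widehat\sT_{t_{n+1}}$ be the tree $\sT_{t_{n+1}}$ shrunk with budget $r_{n+1}$, and let $z_{n+1}=r_{n+1}-\sigma(\widehat\sT_{t_{n+1}})$. For all other atoms let $\widehat\sT_s=\sT_s$. Put $t_\infty=\lim_n t_n$, and note that $t_1=\tau_1$.

\begin{thm}\label{thm:coupling}
Let $\psi(\lambda)=\lambda^\gamma$ with $\gamma\in(1,2]$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The pair $\big(t_\infty,\sum_{s<t_\infty}\delta_{(s,\widehat\sT_s)}\big)$ has the law of $(H(U),\cM)$ under $\Na{1}$. Thus grafting the trees $\widehat\sT_s$ on $[0,t_\infty]$ produces a normalized stable tree with a uniform leaf, for which
\[
H(U)>\tau_1\qquad\text{and}\qquad \cM_h=\cK_h\quad\text{for all }h<\tau_1 .
\]
\item Let $c_\gamma=\gamma/\Gamma(1/\gamma)$. Under $\Na{1}$, for every $h>0$,
\[
\tv(\cM_h,\cK_h)=\PP(S_h>1)\in\big[1-\e^{-c_\gamma h},\,c_\gamma h\big].
\]
\end{enumerate}
\end{thm}

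The trees in $\cK_{\tau_1}$ have total mass greater than $1$, so no coupling can agree at $\tau_1$. The agreement in (i) is therefore the longest possible, realization by realization. In particular the two trees have the same balls of radius less than $\tau_1$ around the root. For $\gamma=2$, the distance in (ii) equals $\operatorname{erf}(h)$. It is remarked in \cite{AD26} that in the stable case the conditioned tree could be recovered from the Kesten tree by a scaling argument. A global rescaling modifies every subtree, whereas here nothing is modified below $\tau_1$.

We now turn to zooming in. For $\Phi\colon[0,\infty)\times\T\to[0,\infty]$ and $\f\colon(0,\infty)\to(0,\infty)$, consider
\[
\Sigma_\eps=\sum_{h_i\leqslant \f(\eps)H(U)}\Phi\big(\eps^{-1}h_i,R_\gamma(\cT_i,\eps^{-1})\big).
\]
The main theorem of \cite{Nassif} (Theorem 1.1 there) gives the limit of $\Sigma_\eps$ under two assumptions. The function $\Phi$ has to be uniformly Lipschitz in the mass of the tree when the normalized tree is fixed. The window has to satisfy either $\f(\eps)=\eps$ or $\eps\ll\f(\eps)\ll\eps^{1/2}$. We remove the regularity assumption and the upper bound on $\f$.

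\begin{thm}\label{thm:zoom}
Let $\psi(\lambda)=\lambda^\gamma$ with $\gamma\in(1,2]$. Let $\Phi\colon[0,\infty)\times\T\to[0,\infty]$ be any measurable function, and assume that $\f(\eps)/\eps\to\ell\in(0,\infty]$ as $\eps\to0$. Then, under $\Na{1}$,
\[
\big(\cT,H(U),\Sigma_\eps\big)\xrightarrow[\eps\to0]{(d)}\Big(\cT,H(U),\sum_{s\leqslant \ell H(U)}\Phi(s,\sT'_s)\Big)
\]
in $\T\times[0,\infty)\times[0,\infty]$, where $\sum_s\delta_{(s,\sT'_s)}$ is a copy of $\cK$ independent of $(\cT,H(U))$.
\end{thm}

The choice $\f\equiv1$, which keeps the entire tree, is allowed. So are the functionals of the fragmentation which \cite[Remark 4.5]{Nassif} had to leave aside.

Our application concerns the additive functionals
\[
\Z_{\alpha,\beta}=\int_\cT\mu(\dd x)\int_0^{H(x)}\sigma_{r,x}^\alpha\,\h_{r,x}^\beta\,\dd r,\qquad\alpha,\beta\geqslant0,
\]
where $\sigma_{r,x}$ and $\h_{r,x}$ are the mass and the height of the subtree rooted at the ancestor of $x$ at height $r$. Extending a result of Fill and Janson \cite{FJ}, Nassif obtained a limit in distribution when $\beta/\alpha^\rho$ has a finite limit. When $\alpha^\rho=o(\beta)$, he proved that $\beta\h^{-\beta}\Z_{\alpha,\beta}\to\h$ in probability, where $\h=\h(\cT)$, and that this holds almost surely if $\alpha^\rho=o(\beta^p)$ for some $p<1$ \cite[Theorems 1.2 and 6.1]{Nassif}. The coupling gives a single pathwise estimate for both regimes, as well as the exact threshold for almost sure convergence.

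\begin{thm}\label{thm:additive}
Let $\cT$ be the normalized stable tree constructed in Theorem \ref{thm:coupling}.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Almost surely, as $\max(\alpha,\beta)\to\infty$,
\[
\h^{-\beta}\Z_{\alpha,\beta}\sim\int_0^\infty\e^{-\alpha S_r-\beta r/\h}\,\dd r .
\]
\item Let $\alpha\colon[1,\infty)\to[0,\infty)$ be nondecreasing. The event $\{\lim_{\beta\to\infty}\beta\h^{-\beta}\Z_{\alpha(\beta),\beta}=\h\}$ has probability $1$ if $\int_1^\infty\alpha(\beta)^\rho\beta^{-2}\,\dd\beta<\infty$, and probability $0$ otherwise.
\end{enumerate}
\end{thm}

For instance, if $\alpha^\rho=\beta/\log\beta$ for large $\beta$, the convergence holds in probability and fails almost surely.

Our last two results go beyond the self-similar setting. Let
\begin{equation}\label{eq:psi}
\psi(\lambda)=\kappa\lambda+b\lambda^2+\int_0^\infty(\e^{-\lambda r}-1+\lambda r)\,\pi(\dd r),\qquad\int^\infty\frac{\dd\lambda}{\psi(\lambda)}<\infty,
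\end{equation}
where $\kappa,b\geqslant0$ and $\int(r\wedge r^2)\,\pi(\dd r)<\infty$. Let $\N$ be the excursion measure of the Lévy tree and let $V(\dd a)=a\,\N[\sigma\in\dd a]$. In this generality $\Na{a}$ is only defined for $V$-a.e.\ $a$.

\begin{thm}\label{thm:levy}
Let $\psi$ be as in \eqref{eq:psi} and assume that $V$ has a density $u$. The following holds under $\Na{a}$ for $V$-a.e.\ $a$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For every bounded measurable function $G$ of $(\cT,H(U))$,
\[
\lim_{h\to0}\ \sup_{0\leqslant F\leqslant1}\Big|\Na{a}[G\,F(\cM_h)]-\Na{a}[G]\,\E[F(\cK_h)]\Big|=0,
\]
the supremum being over measurable $F$. If $u$ is locally Lipschitz on $(0,\infty)$, then $\tv(\cM_h,\cK_h)/h$ is bounded away from $0$ and $\infty$ as $h\to0$.
\item If $\kappa=0$ and $u$ is nonincreasing, there is a coupling in which $\cM_h=\cK_h$ for all $h<\tau_a$. Moreover $\tv(\cM_h,\cK_h)=\PP(S_h>a)$ for all $h>0$.
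\end{enumerate}
\end{thm}

The hypotheses of (ii), together with the continuity of $u$, are those under which \cite{AD26} proves local convergence in distribution as $a\to\infty$. Part (ii) provides a pathwise coupling in that setting, with the exact error in total variation.

Since $\psi(\lambda)/\lambda$ increases to $\infty$, for small $\eps>0$ there is a unique $\lambda_\eps$ with $\psi(\lambda_\eps)/\lambda_\eps=1/\eps$. Set
\[
T^\eps=(T,\emptyset,\eps^{-1}d,\psi(\lambda_\eps)\mu),
\]
which is $R_\gamma(T,\eps^{-1})$ in the stable case.

\begin{thm}\label{thm:attraction}
Let $\psi$ be as in \eqref{eq:psi}.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Assume that $\psi$ is regularly varying at infinity with index $\gamma\in(1,2]$. Then $V$ has a smooth density on $(0,\infty)$, and the following holds under $\Na{a}$ for $V$-a.e.\ $a$. If $\Phi\colon[0,\infty)\times\T\to[0,\infty)$ is measurable, continuous in its second variable, and $\Phi(s,T)\leqslant C\sigma(T)\ind{s\leqslant C}$ for some $C$, then
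\[
\Big(\cT,H(U),\sum_i\Phi(\eps^{-1}h_i,\cT_i^\eps)\Big)\xrightarrow[\eps\to0]{(d)}\Big(\cT,H(U),\sum_{s}\Phi(s,\sT'_s)\Big),
\]
where $\sum_s\delta_{(s,\sT'_s)}$ encodes a $\gamma$-stable Kesten tree independent of $(\cT,H(U))$.
\item Conversely, assume that there is a function $m>0$ such that, for all $a$ in a set of positive $V$-measure, $m(\eps)^{-1}\sum_{h_i\leqslant\eps}\sigma_i$ converges in distribution under $\Na{a}$, as $\eps\to0$, to a random variable with values in $(0,\infty)$. Then $\psi$ is regularly varying at infinity with index in $(1,2]$.
\end{enumerate}
\end{thm}

This is a counterpart for trees of the small time domains of attraction of Lévy processes, for which we refer to Ivanovs \cite{Ivanovs}.

Section \ref{sec:trees} fixes the notation for real trees. Section \ref{sec:levy} recalls Bismut's decomposition and disintegrates it with respect to the mass. The couplings are constructed in Section \ref{sec:coupling}. Theorems \ref{thm:zoom} and \ref{thm:attraction} are proved in Section \ref{sec:zoom}, and Theorem \ref{thm:additive} in Section \ref{sec:additive}. Two lemmas on regularly varying branching mechanisms are deferred to Section \ref{sec:technical}.

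\section{Real trees and decorated branches}\label{sec:trees}

\subsection{Real trees}
A real tree is a metric space in which any two points $x,y$ are joined by a unique arc $\llbracket x,y\rrbracket$, this arc being isometric to a segment. An element of $\T$ is a compact real tree with a root $\emptyset$ and a finite Borel measure $\mu$, up to isometries preserving both. The Gromov-Hausdorff-Prokhorov distance $\ghp(T,T')$ is the infimum, over isometric embeddings in a common metric space, of the sum of the distance between the roots, the Hausdorff distance between the trees and the Prokhorov distance between the measures. It makes $\T$ a Polish space \cite{ADH}.

We write $x\wedge y$ for the most recent common ancestor of $x$ and $y$. For $r\leqslant H(x)$, let $T_{r,x}=\{y\colon H(x\wedge y)\geqslant r\}$, rooted at the ancestor of $x$ at height $r$. Its mass is $\sigma_{r,x}$ and its height is $\h_{r,x}$. The subtree attached at a branching point $z\in\llbracket\emptyset,x\rrbracket$ is $\{y\colon x\wedge y=z\}$, rooted at $z$.

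\subsection{Decorated branches}
A \emph{decorated branch} is a pair $\omega=(\zeta,\cM)$, where $\zeta\in(0,\infty)$ and $\cM=\sum_i\delta_{(h_i,T_i)}$ is a point measure on $(0,\zeta]\times\T$ with distinct $h_i$, such that the masses $\sigma_i=\sigma(T_i)$ are positive and $|\omega|\coloneqq\sum_i\sigma_i$ is finite. With the $\sigma$-field generated by $\zeta$ and the maps $\cM\mapsto\cM(B)$, decorated branches form a standard Borel space. Cutting at an atom $i$ leaves two pieces,
\[
\omega_i^-=\Big(h_i,\sum_{h_j<h_i}\delta_{(h_j,T_j)}\Big),\qquad\omega_i^+=\Big(\zeta-h_i,\sum_{h_j>h_i}\delta_{(h_j-h_i,T_j)}\Big),
\]
and we call $\omega$ the \emph{concatenation} of $(\omega_i^-,T_i,\omega_i^+)$. The map $R_\gamma(\cdot,p)$ acts on a decorated branch by acting on each $T_i$ and multiplying $\zeta$ and the $h_i$ by $p$.

A Lévy tree with a uniform leaf defines the decorated branch $\omega=(H(U),\cM)$. Since $\mu$ does not charge $\llbracket\emptyset,U\rrbracket$, we have $|\omega|=\sigma(\cT)$, and $(\cT,U)$ is recovered by grafting the $\cT_i$ on a segment of length $H(U)$.

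\section{Lévy trees with a given mass}\label{sec:levy}

Let $\psi$ be as in \eqref{eq:psi}. The excursion measure satisfies $\N[1-\e^{-\lambda\sigma}]=\psi^{-1}(\lambda)$. Let $\PP_r$ be the law of the tree obtained by gluing at their roots the atoms of a Poisson point measure with intensity $r\N$, and set
\begin{equation}\label{eq:NB}
\NB=2b\,\N+\int_0^\infty r\pi(\dd r)\,\PP_r .
\end{equation}
Then $S$ is a subordinator with no drift, with Lévy measure $\Pi=\NB[\sigma\in\cdot]$ and Laplace exponent
\begin{equation}\label{eq:phi}
\varphi(\lambda)=\psi'(\psi^{-1}(\lambda))-\kappa .
\end{equation}
We write $\overline\Pi(y)=\Pi((y,\infty))$. As $\varphi$ is unbounded, $\Pi$ is infinite. Hence $S$ is strictly increasing, and for each $a>0$ we have $S_{\tau_a-}<a<S_{\tau_a}$ a.s., see \cite[Section III.2]{Bertoin}.

Define a measure $\bK$ on decorated branches by
\[
\bK[F]=\int_0^\infty\e^{-\kappa t}\,\E[F(t,\cK_t)]\,\dd t,
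\]
and let $\bQ_a$ be the law of $(H(U),\cM)$ under $\Na{a}$. Bismut's decomposition (\cite[Theorem 4.5]{DLG05}, \cite[Theorem 2.1]{AD13}) states that $\bK$ is the image of $\N[\dd\cT]\,\mu(\dd x)$ under the map sending $(\cT,x)$ to the decorated branch along $\llbracket\emptyset,x\rrbracket$. Equivalently,
\begin{equation}\label{eq:bismut}
\bK=\int_0^\infty V(\dd a)\,\bQ_a,\qquad\text{and in particular}\qquad V=\int_0^\infty\e^{-\kappa t}\,\PP(S_t\in\cdot)\,\dd t .
\end{equation}
Thus $V$ is locally finite and has unbounded support. It follows that $\overline\Pi(y)>0$ for all $y$. When $V$ has a density $u$, we take it finite and set $u=0$ on $(-\infty,0]$.

In the stable case,
\[
\varphi(\lambda)=\gamma\lambda^\rho,\qquad\overline\Pi(y)=c_\gamma y^{-\rho},\qquad u(a)=\frac{a^{\rho-1}}{\gamma\Gamma(\rho)},
\]
and $\Na{a}$ is defined for every $a$ by scaling. The map $R_\gamma(\cdot,p)$ sends $\bQ_a$ to $\bQ_{p^{1/\rho}a}$ and $\NB$ to $p\NB$, see \cite[Lemmas 3.1 and 4.1]{Nassif}. Hence it preserves the law of $\cK$ and sends $\bK$ to $p^{-1}\bK$.

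The second identity in the next lemma is known. It says that the mass process is $S$ conditioned to die at $a$, see Uribe Bravo \cite[Proposition 1]{UB} for the stable case, and \cite{AD26}, which builds on \cite{KRS}, for continuous $u$.

\begin{lemma}\label{lem:disint}
Assume that $V$ has a density $u$. For $V$-a.e.\ $a$, and for every $a>0$ in the stable case, we have $u(a)>0$ and the following identities hold for all measurable $F\geqslant0$. First, writing $z=a-|\omega|-\sigma(T)$,
\begin{equation}\label{eq:mecke}
\bQ_a\Big[\sum_iF(\omega_i^-,T_i,\omega_i^+)\Big]=\iint\bK(\dd\omega)\,\NB[\dd T]\,\frac{u(z)}{u(a)}\,\bQ_z[F(\omega,T,\cdot)] .
\end{equation}
Second, for all $h$ in a dense subset of $(0,\infty)$,
\begin{equation}\label{eq:density}
\bQ_a[F(\cM_h)\ind{\zeta>h}]=\e^{-\kappa h}\,\E\Big[F(\cK_h)\frac{u(a-S_h)}{u(a)}\Big].
\end{equation}
\end{lemma}

\begin{proof}
Let $g\geqslant0$ be measurable. By the Mecke formula and the independence properties of $\cK$,
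\[
\bK\Big[g(|\omega|)\sum_iF(\omega_i^-,T_i,\omega_i^+)\Big]=\iiint\bK(\dd\omega)\,\NB[\dd T]\,\bK(\dd\omega')\,g\big(|\omega|+\sigma(T)+|\omega'|\big)F(\omega,T,\omega')
\]
and
\[
\bK\big[g(|\omega|)F(\cM_h)\ind{\zeta>h}\big]=\e^{-\kappa h}\,\E\Big[F(\cK_h)\int\bK(\dd\omega')\,g(S_h+|\omega'|)\Big].
\]
Apply \eqref{eq:bismut} to the left-hand sides and to $\bK(\dd\omega')$, and take the argument of $g$ as the variable of integration. This gives \eqref{eq:mecke} and \eqref{eq:density} for $V$-a.e.\ $a$, when $F$ and $h$ are fixed. The $\sigma$-fields are countably generated, and the left-hand side of \eqref{eq:mecke} is a finite measure on $\{\sigma(T)>\eta\}$ for each $\eta>0$. So the exceptional set can be chosen to be the same for all $F$ and all rational $h$. In the stable case both identities are preserved by scaling, so they pass from one value of $a$ to all the others.
\end{proof}

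In the stable case we shall also use the inequality
\begin{equation}\label{eq:excessive}
\E[u(x-S_t)]\leqslant u(x),\qquad x,t>0 .
\end{equation}
It holds for a.e.\ $x$ because $V*\PP(S_t\in\cdot)=\int_t^\infty\PP(S_s\in\cdot)\,\dd s\leqslant V$. It extends to every $x>0$ because the left-hand side is lower semicontinuous, by Fatou's lemma, and the right-hand side is continuous.

\begin{lemma}\label{lem:mixing}
Let $(\zeta,\cM)$ be a random decorated branch under a probability $\bQ$. Assume that there are arbitrarily small $h>0$ for which $\bQ(\cM_h\in\cdot\,,\zeta>h)$ is absolutely continuous with respect to the law of $\cK_h$. Then, for every bounded random variable $G$,
\[
\lim_{h\to0}\ \sup_{0\leqslant F\leqslant1}\big|\bQ[G\,F(\cM_h)]-\bQ[G]\,\E[F(\cK_h)]\big|=0 .
\]
\end{lemma}

\begin{proof}
Let $h_0$ be one of the values in the assumption. By the Radon-Nikodym theorem, there is an integrable function $D$ of $\cK_{h_0}$ such that $\bQ[G\ind{\zeta>h_0}F(\cM_h)]=\E[DF(\cK_h)]$ for all $h\leqslant h_0$ and all bounded $F$. For such $h$, the supremum is therefore at most
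\[
2\|G\|_\infty\,\bQ(\zeta\leqslant h_0)+\E\big|\E[D\mid\cK_h]-\E[D]\big| .
\]
The intersection of the $\sigma$-fields generated by the $\cK_h$, $h>0$, is trivial by Kolmogorov's zero-one law. So the second term tends to $0$ as $h\to0$, by backward martingale convergence. Now let $h_0\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:levy}-(i)]
The first assertion follows from \eqref{eq:density} and Lemma \ref{lem:mixing}. The trees in $\cM_h$ have total mass at most $a$, so
\begin{equation}\label{eq:lower}
\tv(\cM_h,\cK_h)\geqslant\PP(S_h>a)\geqslant1-\e^{-h\overline\Pi(a)} .
\end{equation}
If $u$ is Lipschitz near $a$, there is a constant $C$ such that $(1-u(a-s)/u(a))_+\leqslant C(1-\e^{-s})$ for all $s\geqslant0$. Whenever \eqref{eq:density} holds, we get
\[
\tv(\cM_h,\cK_h)\leqslant\E\Big[\Big(1-\e^{-\kappa h}\frac{u(a-S_h)}{u(a)}\Big)_+\Big]\leqslant\big(\kappa+C\varphi(1)\big)h .
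\]
This extends to every $h$, since the distance is nondecreasing in $h$.
\end{proof}

\section{Coupling with the Kesten tree}\label{sec:coupling}

In this section $\kappa=0$ and $V$ has a nonincreasing density $u$, which is then positive on $(0,\infty)$. This includes the stable case. Let $\cK^a$ be the decorated branch formed by $\tau_a$ and the restriction of $\cK$ to $(0,\tau_a)\times\T$. The compensation formula gives
\begin{equation}\label{eq:passage}
\E[F(\cK^a,\sT_{\tau_a})]=\int\bK(\dd\omega)\ind{|\omega|<a}\int\NB[\dd T]\ind{\sigma(T)>a-|\omega|}\,F(\omega,T).
\end{equation}

We shall find a copy of $\cK^a$ inside the conditioned tree, by cutting its branch at a randomly selected subtree. Selections of this kind, with other weights, are used by Pitman and Winkel \cite{PW} for strings of beads. Under $\bQ_a$, let
\[
p_i=\frac{u(a)}{u(|\omega_i^+|+\sigma_i)}-\frac{u(a)}{u(|\omega_i^+|)} .
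\]
For $r>0$, define a nonnegative measure on $\T$ by
\[
\Lambda_r(\dd T)=\Big(\frac{u(r-\sigma(T))}{u(r)}-1\Big)\ind{\sigma(T)<r}\,\NB[\dd T].
\]

\begin{proposition}\label{prop:cut}
Let $a$ be as in Lemma \ref{lem:disint}. Then $\bQ_a$-a.s.\ the $p_i$ are nonnegative and sum to $1$. Given $\omega$, let $J$ be an index chosen with law $(p_i)$. Then, writing $z=a-|\omega|-\sigma(T)$,
\begin{equation}\label{eq:cut}
\bQ_a[F(\omega_J^-,T_J,\omega_J^+)]=\int\bK(\dd\omega)\ind{|\omega|<a}\int\Lambda_{a-|\omega|}(\dd T)\,\bQ_z[F(\omega,T,\cdot)],
\end{equation}
and $\omega_J^-$ has the law of $\cK^a$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We show that $\Lambda_r(\T)=\overline\Pi(r)$ for a.e.\ $r>0$. Fix $\lambda>0$ and let $g(r)=r\e^{-\lambda r}$. By Tonelli's theorem,
\begin{align*}
\int_0^\infty g(r)u(r)\Lambda_r(\T)\,\dd r&=\int\Pi(\dd y)\int_y^\infty g(r)\big(u(r-y)-u(r)\big)\,\dd r\\
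&=\int\Pi(\dd y)\Big[\int_0^\infty\big(g(r+y)-g(r)\big)u(r)\,\dd r+\int_0^yg(r)u(r)\,\dd r\Big].
\end{align*}
We have $g(r+y)-g(r)=g(y)\e^{-\lambda r}-(1-\e^{-\lambda y})g(r)$, and the Laplace transform of $u$ is $1/\varphi$ by \eqref{eq:bismut}. So the first term in the bracket contributes
\[
\varphi'(\lambda)\frac{1}{\varphi(\lambda)}-\varphi(\lambda)\frac{\varphi'(\lambda)}{\varphi(\lambda)^2}=0 .
\]
The second contributes $\int_0^\infty g(r)u(r)\overline\Pi(r)\,\dd r$, which is finite because $r\overline\Pi(r)\leqslant C(1+r)$. The claim follows from the uniqueness of Laplace transforms.

\noindent\textbf{Step 2.} By \eqref{eq:mecke}, a.s.\ $|\omega_i^+|>0$ for all $i$. The intervals $(|\omega_i^+|,|\omega_i^+|+\sigma_i)$ are disjoint and contained in $(0,a)$, and $x\mapsto u(a)/u(x)$ is nondecreasing from $(0,a]$ to $(0,1]$. Hence $p_i\geqslant0$ and $\sum_ip_i\leqslant1$. For $r=a-|\omega|$ and $z=r-\sigma(T)>0$, we have
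\[
\frac{u(z)}{u(a)}\Big(\frac{u(a)}{u(r)}-\frac{u(a)}{u(z)}\Big)=\frac{u(r-\sigma(T))}{u(r)}-1 .
\]
Thus \eqref{eq:mecke} shows that $\bQ_a[\sum_ip_iF(\omega_i^-,T_i,\omega_i^+)]$ equals the right-hand side of \eqref{eq:cut}.

Now let $F$ depend only on its first argument. The image of $\bK$ under $\omega\mapsto|\omega|$ is $V$, which is absolutely continuous. So Step 1 and \eqref{eq:passage} give
\[
\bQ_a\Big[\sum_ip_iF(\omega_i^-)\Big]=\int\bK(\dd\omega)\ind{|\omega|<a}\,\overline\Pi(a-|\omega|)F(\omega)=\E[F(\cK^a)] .
\]
Taking $F=1$ shows that $\sum_ip_i=1$ a.s., and the other assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:levy}-(ii)]
Sample $\cK$, and then sample $(\omega,J)$ from its conditional law given $\omega_J^-=\cK^a$. By Proposition \ref{prop:cut}, $\omega$ has law $\bQ_a$. By construction $\cM_h=\cK_h$ for $h<\tau_a$. Hence $\tv(\cM_h,\cK_h)\leqslant\PP(\tau_a\leqslant h)=\PP(S_h>a)$. The reverse inequality is \eqref{eq:lower}.
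\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coupling}]
\textbf{Step 1.} For $w\in(0,1)$ let $\Theta(w)=w^{-\rho}\big(1-(1-w)^\rho\big)$. Then
\[
\Theta'(w)=\rho w^{-1-\rho}\big((1-w)^{\rho-1}-1\big)>0,\qquad\Theta(0+)=0,\qquad\Theta(1-)=1 .
\]
Equation \eqref{eq:shrink} reads $\Theta(y'/r)=(r/y)^\rho$, so it has a unique solution when $y>r$.

Under $\ind{y>r}\Pi(\dd y)$, the variable $(r/y)^\rho$ is distributed as $c_\gamma r^{-\rho}$ times Lebesgue measure on $(0,1)$. Hence $y'/r$ is distributed as $c_\gamma r^{-\rho}\Theta'(w)\,\dd w$. By the formulas for $\Pi$ and $u$, this is also the distribution of $\sigma(T)/r$ under $\Lambda_r$.

Let $\overline T$ be the tree $T$ rescaled by $R_\gamma$ to mass $1$. By scaling, $\NB[\overline T\in B,\sigma>y]=y^{-\rho}\,\NB[\overline T\in B,\sigma>1]$, so the image of $\NB$ under $T\mapsto(\sigma(T),\overline T)$ is a product measure. Shrinking does not change $\overline T$. Therefore shrinking with budget $r$ sends $\ind{\sigma>r}\NB$ to $\Lambda_r$.

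Comparing \eqref{eq:passage} with \eqref{eq:cut}, we obtain the following for every $a>0$. Let $\widehat\sT$ be $\sT_{\tau_a}$ shrunk with budget $a-S_{\tau_a-}$, let $z=a-S_{\tau_a-}-\sigma(\widehat\sT)$, and let $\omega'$ have conditional law $\bQ_z$ given $\cK$. Then $(\cK^a,\widehat\sT,\omega')$ has the law of $(\omega_J^-,T_J,\omega_J^+)$. In particular its concatenation has law $\bQ_a$.

\noindent\textbf{Step 2.} Let $\omega^{(0)}$ have law $\bQ_1$ and be independent of $\cK$. For $n\geqslant1$, let $\omega^{(n)}$ be obtained by placing $R_\gamma(\omega^{(0)},z_n^\rho)$, which has mass $z_n$, on top of $\big(t_n,\sum_{s\leqslant t_n}\delta_{(s,\widehat\sT_s)}\big)$. Then $\omega^{(n)}$ and $\omega^{(n+1)}$ agree up to $t_n$. Conditionally on $\cK$ up to the stopping time $t_n$, the part of $\omega^{(n)}$ above $t_n$ has law $\bQ_{z_n}$. So does the part of $\omega^{(n+1)}$ above $t_n$, by the strong Markov property and Step 1 with $a=z_n$. By induction, every $\omega^{(n)}$ has law $\bQ_1$.

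By scaling, the ratios $z_{n+1}/z_n$ are i.i.d.\ with values in $(0,1)$, so $z_n\to0$ a.s. Consequently the length of $\omega^{(n)}$ converges a.s.\ to $t_\infty$. As the law of this length does not depend on $n$, $t_\infty$ is finite. Moreover, for $\eta>0$, as soon as $z_n<\eta$ the atoms of $\omega^{(n)}$ with mass greater than $\eta$ are exactly those of $\sum_{s<t_\infty}\delta_{(s,\widehat\sT_s)}$. Apply dominated convergence to the product of a bounded continuous function of the length and a bounded measurable function of these atoms. Such products determine the law of a decorated branch, and (i) follows.

\noindent\textbf{Step 3.} The equality and the lower bound in (ii) follow from (i) and \eqref{eq:lower}. Since $\rho\leqslant1-\rho$, we have $(1-s)^{-\rho}\leqslant u(1-s)/u(1)$ for $s\in[0,1)$. So \eqref{eq:passage} and \eqref{eq:excessive} give
\[
\PP(S_h>1)=\PP(\tau_1\leqslant h)=c_\gamma\int_0^h\E\big[(1-S_t)^{-\rho}\ind{S_t<1}\big]\,\dd t\leqslant c_\gamma h .\qedhere
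\]
\end{proof}

\begin{remark}
Let $F_1^-(t)\geqslant F_2^-(t)\geqslant\cdots$ be the masses of the connected components of $\{x\in\cT\colon H(x)>t\}$. In the coupling, on the event $\{S_h<1/2\}$ and for all $t\leqslant h$, we have $1-F_1^-(t)=S_t$, and the other fragments are the bounded components of the Kesten tree above level $t$. This event has probability at least $1-2^\rho c_\gamma h$. Thus, for the stable tree, the small time limit theorem of Haas \cite[Section 5.1]{Haas} holds in total variation on compact time intervals. Couplings which agree on an initial time interval are sometimes called germ couplings, see \cite{HJ} for a Brownian example.
\end{remark}

\section{Zooming in at the root}\label{sec:zoom}

\subsection{The stable tree}

\begin{proof}[Proof of Theorem \ref{thm:zoom}]
Write $\zeta=H(U)$ and $\ell_\eps=\f(\eps)/\eps$. For $t\in[0,\infty]$, set
\[
X_\eps(t)=\sum_{h_i\leqslant\eps t}\Phi\big(\eps^{-1}h_i,R_\gamma(\cT_i,\eps^{-1})\big),\qquad L(t)=\exp\Big\{-\int_0^t\NB\big[1-\e^{-\Phi(s,\cdot)}\big]\,\dd s\Big\}.
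\]
Then $\Sigma_\eps=X_\eps(\ell_\eps\zeta)$ and $L(t)=\E[\exp\{-\sum_{s\leqslant t}\Phi(s,\sT'_s)\}]$. Let $G$ be a measurable function of $(\cT,\zeta)$ with values in $[0,1]$. It suffices to prove that
\begin{equation}\label{eq:goal}
\lim_{\eps\to0}\Na{1}\big[G\,\e^{-\Sigma_\eps}\big]=\Na{1}[G\,L(\ell\zeta)] .
\end{equation}
Indeed, $\Phi$ may be replaced by its integer multiples, and polynomials in $\e^{-x}$ are dense in $C([0,\infty])$. By Lemmas \ref{lem:disint} and \ref{lem:mixing} and the scale invariance of $\cK$, for every such $G$ and every $t<\infty$,
\begin{equation}\label{eq:fixedt}
\lim_{\eps\to0}\Na{1}\big[G\,\e^{-X_\eps(t)}\big]=\Na{1}[G]\,L(t).
\end{equation}

\noindent\textbf{Case $\ell<\infty$.} The law of $\zeta$ has no atoms. Indeed, $\bK(\zeta=p|\omega|^\rho)=0$ for every $p>0$, since $S_t$ has no atoms, and so $\bQ_1(\zeta=p)=0$ by \eqref{eq:bismut} and scaling. Let $\zeta_k^-=\lfloor k\ell\zeta\rfloor/k$ and $\zeta_k^+=\zeta_k^-+1/k$. Almost surely, $\zeta_k^-<\ell_\eps\zeta<\zeta_k^+$ for small $\eps$. Apply \eqref{eq:fixedt} to $G\ind{\zeta_k^\pm=j/k}$ and sum over $j$. As $X_\eps$ is nondecreasing, all limit points of $\Na{1}[G\e^{-\Sigma_\eps}]$ lie between $\Na{1}[GL(\zeta_k^+)]$ and $\Na{1}[GL(\zeta_k^-)]$. The monotone function $L$ is a.s.\ continuous at $\ell\zeta$, so \eqref{eq:goal} follows by letting $k\to\infty$.

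\noindent\textbf{Case $\ell=\infty$.} For fixed $t$, the probability that $\ell_\eps\zeta\geqslant t$ tends to $1$. So \eqref{eq:fixedt}, with $t\to\infty$, gives $\limsup_{\eps\to0}\Na{1}[G\e^{-\Sigma_\eps}]\leqslant\Na{1}[G]L(\infty)$. If $L(\infty)=0$ we are done. Otherwise
\[
I(t)\coloneqq\int_t^\infty\NB\big[1-\e^{-\Phi(s,\cdot)}\big]\,\dd s\xrightarrow[t\to\infty]{}0 .
\]
By \eqref{eq:mecke} and \eqref{eq:excessive}, for every measurable $\Psi\geqslant0$,
\[
\Na{1}\Big[\sum_i\Psi(h_i,\cT_i)\Big]\leqslant\int_0^\infty\NB\big[\Psi(s,\cdot)(1-\sigma)^{\rho-1}\ind{\sigma<1}\big]\,\dd s .
\]
We apply this to the subtrees of mass at most $1-\eta$, where $\eta\in(0,1)$. Using scaling and $1-\e^{-\sum x_i}\leqslant\sum(1-\e^{-x_i})$, we get, for all $\eps>0$,
\[
\Na{1}\big[\e^{-X_\eps(t)}-\e^{-X_\eps(\infty)}\big]\leqslant\Na{1}\big[\max_i\sigma_i>1-\eta\big]+\eta^{\rho-1}I(t).
\]
Since $\max_i\sigma_i<1$ a.s., the right-hand side tends to $0$ when $t\to\infty$ and then $\eta\to0$. Together with $\Sigma_\eps\leqslant X_\eps(\infty)$ and \eqref{eq:fixedt}, this gives $\liminf_{\eps\to0}\Na{1}[G\e^{-\Sigma_\eps}]\geqslant\Na{1}[G]L(\infty)$.
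\end{proof}

\subsection{General Lévy trees}

Let $\NB_\eps$ be the image of $\eps\NB$ under $T\mapsto T^\eps$. Then $\sum_s\delta_{(s/\eps,\sT_s^\eps)}$ is a Poisson point measure with intensity $\dd s\,\NB_\eps[\dd T]$. Let $\NB_0$ be the measure \eqref{eq:NB} associated with $\psi_0(\lambda)=\lambda^\gamma$, and set $\nu_\eps=(1-\e^{-\sigma})\NB_\eps$ for $\eps\geqslant0$. In the next two lemmas, which are proved in Section \ref{sec:technical}, $\psi$ is regularly varying at infinity with index $\gamma\in(1,2]$.

\begin{lemma}\label{lem:smooth}
The measure $V$ has a $C^\infty$ density on $(0,\infty)$.
\end{lemma}

\begin{lemma}\label{lem:continuity}
As $\eps\to0$, the finite measures $\nu_\eps$ converge weakly on $\T$ to $\nu_0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:attraction}]
(i) By Lemma \ref{lem:smooth}, Theorem \ref{thm:levy}-(i) applies. The sum $\sum_i\Phi(\eps^{-1}h_i,\cT_i^\eps)$ is a function of $\cM_{C\eps}$. So for every bounded measurable function $G$ of $(\cT,H(U))$,
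\[
\Na{a}\Big[G\,\e^{-\sum_i\Phi(\eps^{-1}h_i,\cT_i^\eps)}\Big]=\Na{a}[G]\exp\Big\{-\int_0^C\nu_\eps\Big[\frac{1-\e^{-\Phi(s,\cdot)}}{1-\e^{-\sigma}}\Big]\,\dd s\Big\}+o(1).
\]
The ratio is bounded by $\max(C,1)$ and is continuous on the open set $\{\sigma>0\}$, which carries every $\nu_\eps$. By Lemma \ref{lem:continuity} and dominated convergence in $s$, we may replace $\nu_\eps$ by $\nu_0$ in the limit. Applying this to the multiples of $\Phi$ proves (i).

(ii) Choose a subset $A$ of the given set with $0<V(A)<\infty$, and let $\bQ=V(A)^{-1}\int_AV(\dd a)\,\bQ_a$. Under $\bQ$, the variable $m(\eps)^{-1}\sum_{h_i\leqslant\eps}\sigma_i$ converges in distribution to a variable $\xi$ with values in $(0,\infty)$, whose law is the mixture of the limit laws. By \eqref{eq:bismut}, $\bQ$ is absolutely continuous with respect to $\bK$, so it satisfies the assumption of Lemma \ref{lem:mixing}. Hence $S_\eps/m(\eps)$ also converges in distribution to $\xi$. This means that
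\[
\lim_{\eps\to0}\eps\,\varphi\big(\lambda/m(\eps)\big)=\chi(\lambda)\coloneqq-\log\E[\e^{-\lambda\xi}]\in(0,\infty),\qquad\lambda>0 .
\]
In particular $m(\eps)\to0$. We use the sequential criterion for regular variation of monotone functions \cite[Section VIII.8, Lemma 3]{Feller}, along $\eps=1/n$. It shows that $\varphi$ is regularly varying at infinity with some index $\rho\geqslant0$, and that $\chi(\lambda)=\chi(1)\lambda^\rho$. As $\chi$ is not constant, $\rho>0$.

By \eqref{eq:phi}, $(\psi^{-1})'=1/(\kappa+\varphi)$ is regularly varying with index $-\rho$. Since $\psi(\lambda)=O(\lambda^2)$, the function $\psi^{-1}$ grows at least like $\sqrt\lambda$, which forces $\rho\leqslant1/2$. By Karamata's theorem $\psi^{-1}$ is regularly varying with index $1-\rho$. Thus $\psi$ is regularly varying with index $1/(1-\rho)\in(1,2]$.
\end{proof}

\section{Almost sure behavior of $\Z_{\alpha,\beta}$}\label{sec:additive}

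\begin{proof}[Proof of Theorem \ref{thm:additive}]
(i) Almost surely, $S_r/r\to\infty$ as $r\to\infty$, and $r^{2/\rho}\leqslant S_r\leqslant r$ for all small $r$, see \cite[Chapter III, Theorems 9 and 11]{Bertoin}. We fix such a realization. The implicit constants below may depend on it, but not on $(\alpha,\beta)$.

Let $x^*$ be a point of maximal height. No tree is grafted at height $0$, so $H(U\wedge x^*)>0$. Choose $r_0>0$ smaller than $\tau_1$, $\h/2$ and $H(U\wedge x^*)$, and such that $S_{r_0}<1/2$. By Fubini's theorem,
\[
\h^{-\beta}\Z_{\alpha,\beta}=\int_0^\h g(r)\,\dd r,\qquad\text{where}\quad g(r)=\int_{\{H\geqslant r\}}\sigma_{r,x}^\alpha\,(\h_{r,x}/\h)^\beta\,\mu(\dd x).
\]
The function $g$ is nonincreasing. Let $r\leqslant r_0$ be a continuity point of $S$. By the coupling, $\cT_{r,U}$ has mass $1-S_r$. It contains $x^*$, so it has height $\h-r$. Any other $\cT_{r,x}$ has mass at most $S_r\leqslant1-S_r$ and height at most $\h-r$. Writing $W(r)=\alpha S_r+\beta r/\h$, we deduce that
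\begin{equation}\label{eq:sandwich}
(1-S_r)^{\alpha+1}(1-r/\h)^\beta\leqslant g(r)\leqslant(1-S_r)^\alpha(1-r/\h)^\beta\leqslant\e^{-W(r)} .
\end{equation}

Let $M=\max(\alpha,\beta)$ and $r_*=\inf\{r\colon W(r)>3\log M\}$. For small $r$ we have $W(r)\geqslant M\min(S_r,r/\h)\geqslant Mr^{2/\rho}$. So for large $M$, $r_*\leqslant(4M^{-1}\log M)^{\rho/2}<r_0$. Since $\log(1-x)\geqslant-x-x^2$ on $[0,1/2]$, \eqref{eq:sandwich} gives, for a.e.\ $r<r_*$,
\[
0\leqslant-W(r)-\log g(r)\leqslant W(r)\max(S_r,r/\h)+2S_r=O(r_*\log M)=o(1).
\]
Hence $\int_0^{r_*}g\sim\int_0^{r_*}\e^{-W}$ as $M\to\infty$.

It remains to bound the two tails. By \eqref{eq:sandwich} and monotonicity, $g\leqslant M^{-3}$ on $(r_*,\h)$. For $M\geqslant3$,
\[
\int_{r_*}^\infty\e^{-W}\leqslant M^{-2}\int_0^\infty\e^{-W/3}\leqslant M^{-2}\int_0^\infty\e^{-\min(S_r,r/\h)}\,\dd r=O(M^{-2}).
\]
On the other hand, for large $M$ we have $W\leqslant1+1/\h$ on $[0,1/M]$, so $\int_0^\infty\e^{-W}\geqslant\e^{-1-1/\h}/M$. Both tails are therefore negligible, and (i) is proved.

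(ii) By (i), we may replace $\beta\h^{-\beta}\Z_{\alpha(\beta),\beta}$ by
\[
I_\beta=\int_0^\infty\exp\big\{-\alpha(\beta)S_{t/\beta}-t/\h\big\}\,\dd t .
\]
As $\alpha$ is monotone, the integral in the statement is finite if and only if $\sum_n2^{-n}\alpha(2^n)^\rho<\infty$.

Assume that the series converges. For every $t>0$,
\[
\E\Big[\sum_n\big(1-\exp\{-\alpha(2^{n+1})S_{t2^{-n}}\}\big)\Big]\leqslant\gamma t\sum_n2^{-n}\alpha(2^{n+1})^\rho<\infty .
\]
By monotonicity, a.s.\ $\alpha(\beta)S_{t/\beta}\to0$ for all $t>0$. Dominated convergence gives $I_\beta\to\h$.

Assume that the series diverges. The events that $S$ has a jump larger than $1/\alpha(2^n)$ during $(2^{-n-1},2^{-n}]$ are independent. Their probabilities $1-\exp\{-c_\gamma2^{-n-1}\alpha(2^n)^\rho\}$ are not summable, so a.s.\ infinitely many of them occur. When the $n$-th one occurs, $\alpha(2^n)S_{t2^{-n}}\geqslant1$ for all $t\geqslant1$, and therefore $I_{2^n}\leqslant\h-(1-\e^{-1})\h\,\e^{-1/\h}$. Thus a.s.\ $I_\beta$ does not converge to $\h$.
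\end{proof}

\section{Technical lemmas}\label{sec:technical}

Throughout this section $\psi$ is regularly varying at infinity with index $\gamma\in(1,2]$, and we fix $p\in(1,\gamma)$. The results on regular variation that we use are in \cite[Chapter 1]{BGT}.

\subsection{Proof of Lemma \ref{lem:smooth}}
The functions $\psi'$ and $\psi''$ are monotone. By the monotone density theorem, $\psi''(\lambda)\sim\gamma(\gamma-1)\psi(\lambda)/\lambda^2$ as $\lambda\to\infty$. Now $\psi''$ is the Laplace transform of the measure $\widetilde\pi=2b\,\delta_0+r^2\pi(\dd r)$. Karamata's Tauberian theorem gives $\widetilde\pi([0,x])\sim\psi''(1/x)/\Gamma(3-\gamma)$ as $x\to0$. Since $1-\cos x\geqslant x^2/3$ on $[-1,1]$, for large $|y|$ we have
\[
-\operatorname{Re}\psi(\mathrm iy)=by^2+\int(1-\cos yr)\,\pi(\dd r)\geqslant\tfrac13y^2\,\widetilde\pi([0,1/|y|])\geqslant|y|^p .
\]
Also $|\psi(\mathrm iy)|\leqslant C(1+y^2)$. Let $X$ be the Lévy process with $\E[\e^{-\lambda X_t}]=\e^{t\psi(\lambda)}$. By Fourier inversion, $X_t$ has a density $f_t(x)$ which is $C^\infty$ in $(t,x)\in(0,\infty)\times\mathbb R$ and bounded by $C(1+t^{-1/p})$.

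The hitting time $\varsigma_r$ of $-r$ by $X$ has Laplace transform $\e^{-r\psi^{-1}(\lambda)}$. Kendall's identity \cite[Corollary VII.3]{Bertoin} states that $t\,\PP(\varsigma_r\in\dd t)\,\dd r=rf_t(-r)\,\dd r\,\dd t$. So for $\lambda>0$ and a.e.\ $r>0$,
\[
\int_0^\infty\e^{-\lambda t}f_t(-r)\,\dd t=(\psi^{-1})'(\lambda)\,\e^{-r\psi^{-1}(\lambda)} .
\]
Let $r\to0$. By dominated convergence, $t\mapsto f_t(0)$ has Laplace transform $(\psi^{-1})'(\lambda)=\N[\sigma\e^{-\lambda\sigma}]$. Hence it is a density of $V$.\qed

\subsection{Proof of Lemma \ref{lem:continuity}}
This lemma is of the same nature as the invariance principles for Galton-Watson forests in \cite{DLG02,DW26}; we include a proof of the form we need. The scheme, which combines sampled subtrees with a lower bound on the mass of balls, follows Athreya, Löhr and Winter \cite{ALW}.

Given a tree $T$, mark it with a Poisson point measure on $T\times[0,\infty)$ of intensity $\mu\otimes\dd q$, and call the second coordinate of a mark its label. Let $T(q)$ be the subtree spanned by the root and the marks of label at most $q$, equipped with the measure $\mu_q$ which gives mass $1/q$ to each of these marks. The \emph{subtrees above level} $s$ are the closures of the connected components of $\{H>s\}$. We use the following facts, valid for any mechanism \eqref{eq:psi}.
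\begin{enumerate}[label=(\alph*),leftmargin=*]
\item \cite[Theorem 3.2.1]{DLG02}. Let $\theta=\psi^{-1}(q)$. Under $\N$, the event that some label is at most $q$ has measure $\theta$. Given this event, $T(q)$ is a finite Galton-Watson tree whose leaves are the marks. Its edge lengths are exponential with rate $\psi'(\theta)$, and its offspring generating function is $x+\psi((1-x)\theta)/(\theta\psi'(\theta))$.
\item \cite[Section 4]{DLG05}. We have $\N[\h>s]=v(s)$, where $\int_{v(s)}^\infty\dd\lambda/\psi(\lambda)=s$. The total local time $Y_s$ at level $s>0$ satisfies $\N[Y_s]=\e^{-\kappa s}$ and, $\N$-a.e., $\{Y_s>0\}=\{\h>s\}$ and $\mu(H\leqslant s)=\int_0^sY_r\,\dd r$. Given the tree below level $s$, the subtrees above level $s$ form a Poisson point measure with intensity $Y_s\N$.
\item \cite[Theorem 1.4.1]{DLG02}. Under $\PP_r$, $Y$ is a continuous-state branching process with mechanism $\psi$ started from $r$. Consequently, for $x\geqslant0$ and $\lambda>0$, the function $w_x(s)=\N[1-\exp\{-xY_s-\lambda\mu(H\leqslant s)\}]$ solves $w_x'=\lambda-\psi(w_x)$ with $w_x(0+)=x$.
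\end{enumerate}

\noindent\textbf{Step 1: the rescaled mechanism.} Let $\psi_\eps(x)=\psi(\lambda_\eps x)/\psi(\lambda_\eps)$, and give the index $\eps$ to the objects associated with $\psi_\eps$. We have $\kappa_\eps=\eps\kappa$ and $b_\eps=\eps\lambda_\eps b$, and $\pi_\eps$ is the image of $(\eps/\lambda_\eps)\pi$ under $r\mapsto\lambda_\eps r$. The map $T\mapsto T^\eps$ sends $\N$ to $\lambda_\eps\N_\eps$. Indeed, by (a) these two measures give the same distribution to each $T(q)$, and $T(q)\to T$ as $q\to\infty$ because $\mu$ has full support. It follows from \eqref{eq:NB} that $\NB_\eps$ is the measure \eqref{eq:NB} associated with $\psi_\eps$.

By regular variation $\psi_\eps\to\psi_0$ pointwise. Each derivative of $\psi_\eps$ is convex or concave, so by induction all derivatives converge locally uniformly on $(0,\infty)$. Hence $\psi_\eps^{-1}\to\psi_0^{-1}$ and $\varphi_\eps\to\varphi_0$. Potter's bounds give $\psi_\eps(x)\geqslant x^p/2$ for $x\geqslant1$ and small $\eps$. By dominated convergence, $v_\eps\to v_0$ as well.

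\noindent\textbf{Step 2: sampled subtrees.} Fix $q\geqslant1$ and let $\theta=\psi_\eps^{-1}(q)$. Under $\NB_\eps$, the event that exactly $k\geqslant1$ subtrees above level $0$ carry a label at most $q$ has measure
\[
2b_\eps\theta\ind{k=1}+\int r\pi_\eps(\dd r)\,\e^{-r\theta}\frac{(r\theta)^k}{k!}=\frac{\theta^k}{k!}\big|\psi_\eps^{(k+1)}(\theta)\big| .
\]
Given this event, $T(q)$ consists of $k$ independent Galton-Watson trees as in (a). By Step 1, these weights, their sum $\varphi_\eps(q)$, the offspring probabilities and the rate of the edge lengths all converge as $\eps\to0$. By Scheffé's lemma, the distribution of $T(q)$ on the event that it has a mark converges in total variation.

Let $E$ be the event that some label is at most $1$. The distribution of $T$ under $\NB_\eps[\,\cdot\cap E]$ is $\nu_\eps$. Given $T(q)$, with $n$ marks, $E$ has conditional probability $1-(1-1/q)^n$. So the distribution of $T(q)$ under $\NB_\eps[\,\cdot\cap E]$ converges in total variation to its distribution under $\NB_0[\,\cdot\cap E]$.

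\noindent\textbf{Step 3: the mass of balls.} Fix $\delta,\eta,A>0$. Call a tree \emph{thin} if $\h>\delta$ and $\mu(H\leqslant\delta)<\eta$. Apply (c) to $\psi_\eps$, with $\lambda=1/\eta$ and $x>\theta\coloneqq\psi_\eps^{-1}(\lambda)$. Then $w_0<\theta<w_x$. By convexity of $\psi_\eps$, the difference $D=w_x-w_0$ satisfies
\[
-D'=\psi_\eps(w_x)-\psi_\eps(w_0)\geqslant\max\Big(\psi_\eps(D),\,D\,\frac{\psi_\eps(w_x)}{w_x}\Big)\geqslant\max\big(\psi_\eps(D),\,D\lambda/\theta\big).
\]
The first bound gives $D(\delta/2)\leqslant v_\eps(\delta/2)$, and the second gives $D(\delta)\leqslant D(\delta/2)\,\e^{-\delta\lambda/(2\theta)}$. As $x\to\infty$, $D(\delta)$ increases to $\N_\eps[\ind{\h>\delta}\e^{-\lambda\mu(H\leqslant\delta)}]$. Therefore
\begin{equation}\label{eq:thin}
\N_\eps[\text{thin}]\leqslant\e\,v_\eps(\delta/2)\exp\Big\{-\frac{\delta}{2\eta\,\psi_\eps^{-1}(1/\eta)}\Big\}\xrightarrow[\eps\to0]{}\e\,v_0(\delta/2)\,\e^{-\delta\eta^{-\rho}/2}.
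\end{equation}

Call a tree \emph{good} if $\sigma\leqslant A$ and all its closed balls of radius $3\delta$ have mass at least $\eta$. Suppose that $\sigma\geqslant\eta$ and $\h\leqslant A$, and that the ball of radius $3\delta$ around some point $x$ has mass less than $\eta$. We claim that there is a thin subtree above a level $k\delta\leqslant A$, with $k\geqslant0$ an integer. If $H(x)>\delta$, choose $k$ such that $(k+1)\delta<H(x)\leqslant(k+2)\delta$; the subtree above level $k\delta$ which contains $x$ is thin. If $H(x)\leqslant\delta$, the ball contains $\{H\leqslant2\delta\}$. As $\sigma\geqslant\eta$, we must have $\h>2\delta$, and some subtree above level $0$ is thin. This proves the claim.

By (b), the mean number of thin subtrees above a given level is at most $\N_\eps[\text{thin}]$ under $\N_\eps$, and at most $r\N_\eps[\text{thin}]$ for the tree started from $r$. We use this for $r\leqslant A$ in \eqref{eq:NB}, together with the elementary bounds
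\begin{gather*}
2b_\eps+\int_{(0,A]}r^2\pi_\eps(\dd r)\leqslant\e\,\psi_\eps''(1/A),\qquad\int_{(A,\infty)}r\pi_\eps(\dd r)\leqslant2\psi_\eps'(1/A),\\
\NB_\eps[\sigma>A]\leqslant2\varphi_\eps(1/A),\qquad\NB_\eps[\h>A]\leqslant\psi_\eps'(v_\eps(A)),\qquad\nu_\eps(\sigma<\eta)\leqslant2\eta\,\varphi_\eps(1/\eta).
\end{gather*}
We obtain
\begin{multline*}
\nu_\eps(\text{not good})\leqslant2\varphi_\eps(1/A)+\psi_\eps'(v_\eps(A))+2\psi_\eps'(1/A)\\
+2\eta\,\varphi_\eps(1/\eta)+\e\,\psi_\eps''(1/A)(1+A/\delta)\,\N_\eps[\text{thin}].
\end{multline*}
Given $\delta$, choose first $A$ large and then $\eta$ small. By Step 1 and \eqref{eq:thin}, we can arrange that $\nu_\eps(\text{not good})\leqslant\delta$ for all small enough $\eps\geqslant0$.

\noindent\textbf{Step 4: conclusion.} In a good tree, take a maximal set of points at mutual distances greater than $6\delta$. Its Voronoi cells partition the tree into at most $A/\eta$ Borel sets $B$, each of diameter at most $12\delta$ and of mass between $\eta$ and $A$. The variable $\mu_q(B)$ has mean $\mu(B)$ and variance at most $A/q$. So with probability tending to $1$ as $q\to\infty$, uniformly over good trees, every cell has $\mu_q(B)>0$ and $\sum_B|\mu_q(B)-\mu(B)|\leqslant\delta$. On this event $\ghp(T,T(q))\leqslant24\delta$.

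Moreover $\NB_\eps[\text{good}]\leqslant\NB_\eps[\sigma\geqslant\eta]\leqslant2\varphi_\eps(1/\eta)$, which stays bounded as $\eps\to0$. With Step 3, we conclude that for every $\delta>0$ there is $q\geqslant1$ such that
\[
\NB_\eps\big[E\cap\{\ghp(T,T(q))>24\delta\}\big]\leqslant2\delta\qquad\text{for all small enough }\eps\geqslant0 .
\]
Combined with Step 2, this shows that $\nu_\eps[F]\to\nu_0[F]$ for every bounded Lipschitz function $F$ on $\T$.\qed

\end{document}
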